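\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\UB}{\mathsf{UB}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HC}{H_{\omega_1}}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\Coll}{Coll}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title{Universal Baireness as a consequence of generic absoluteness}
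\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a converse to Woodin's generic absoluteness theorem for second order arithmetic. Assume there are class many Woodin cardinals. Then a set of reals is universally Baire if and only if it is a predicate of an expansion of $\HC$ which has definable Skolem functions on the reals and whose theory with real parameters cannot be changed by forcing. So the universally Baire sets form the largest signature with such Skolem functions in which second order arithmetic is a forcing invariant model companion of set theory. Under the same large cardinal hypothesis, Weak Sealing implies Sealing.

The main tool is a theorem of $\ZFC$. It also shows that projective absoluteness makes every $\boldsymbol\Sigma^1_3$ set universally Baire, and that under projective uniformization it is equivalent to the universal Baireness of all projective sets.
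\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns two ways in which a set of reals can be immune to forcing. It can be \emph{universally Baire}: the set and its complement are projections of trees which remain complementary in generic extensions. Or it can be \emph{generically absolute}: it has a definition under which its first order properties in $\HC$ are the same in all generic extensions. Woodin showed that the first property implies the second if there are class many Woodin cardinals. We study the reverse implication.

The question is central to the approach of Venturi and Viale \cite{VV}, which Viale \cite{Via} later extended to $H_{\omega_2}$. They expand the language of set theory by predicates for the $\Delta_0$-formulae and for the members of a family $\A$ of sets of reals. If $\A$ is closed under definability, the theory of $\HC$ is then the model companion of the theory of $V$. This holds even when $\A$ consists of all sets of reals. What distinguishes the family $\UB$ of universally Baire sets is that its model companion is invariant under forcing. Venturi and Viale motivate their choice by the thesis that the universally Baire sets are precisely those whose first order properties forcing cannot change. Woodin's theorem is one half of this thesis.

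The usual criteria for universal Baireness do not give the other half. They ask that a definition be evaluated correctly by generic ultrapowers, as in Woodin's tree production lemma, or by generic extensions of countable elementary submodels (see \cite{SteD,MuS}). These models are not generic extensions of $V$, so generic absoluteness does not speak about them.

Our main result (Thm.~\ref{thm:main} and Cor.~\ref{cor:main}) gives the other half for the sets whose Baire property has definable witnesses. In particular, assuming class many Woodin cardinals, the following are equivalent for a set of reals $A$:
\begin{itemize}
\item $A$ is universally Baire.
\item $A$ is a predicate of a generically absolute expansion of $\HC$ with definable Skolem functions on the reals.
\item $A$ is $\infty$-Borel in $L(A,\R)$, and the theory of $L(A,\R)$ with $A$ and the reals as parameters is generically absolute.
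\end{itemize}
There is no restriction on the complexity of the definition of $A$, and absoluteness is required only between $V$ and its generic extensions.

The method also improves three earlier results.
\begin{itemize}
\item Woodin's principle of Sealing has two clauses. One says that $L(\UB,\R)$ is generically absolute, and is called Weak Sealing. The other says that this model satisfies $\AD^+$ and that all its sets of reals are universally Baire. Sargsyan and Trang \cite[Remark 1.5]{ST} note that Weak Sealing implies Sealing given an inaccessible limit of Woodin cardinals and of strong cardinals. We show that class many Woodin cardinals suffice (Thm.~\ref{thm:sealing}).
\item Wilson \cite{Wil} proved that two-step $\exists^{\R}(\boldsymbol\Pi^2_1)^{\UB_\lambda}$ generic absoluteness below a measurable limit of Woodin cardinals $\lambda$ is equivalent, modulo small forcing, to the existence of trees for the $(\Pi^2_1)^{\UB_\lambda}$ formulae. This is the closest precedent for our work. We remove both the measurability and the small forcing (Cor.~\ref{cor:wilson}).
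\item Feng, Magidor and Woodin \cite{FMW} showed that all $\boldsymbol\Sigma^1_2$ sets are universally Baire exactly when two-step $\boldsymbol\Sigma^1_3$ absoluteness holds. They asked about the corresponding relation for the whole projective hierarchy \cite[\S6]{FMW}. We prove in $\ZFC$ that projective absoluteness makes all $\boldsymbol\Sigma^1_3$ sets universally Baire, and we obtain the full equivalence under projective uniformization (Thm.~\ref{thm:projective}). We do not settle their question without uniformization.
\end{itemize}

All of this rests on one fact (Thm.~\ref{thm:closure}): the transitive collapses of club many countable elementary submodels are closed under any given generically absolute operator. Its proof uses known forcings. We specialize a tree of approximations, following Baumgartner \cite{Bau} and the construction of guessing models by Viale and Wei\ss{} \cite{VW}, and then we use almost disjoint coding. Arguments of this kind have been used to extend mouse operators under bounded forcing axioms; see \cite{CS}. To pass from closure to universal Baireness we combine a counting argument with the tools of Steel's paper \cite{SteS}.

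The sections are organized in this way:
\begin{itemize}
\item \S\ref{sec:background} lists the results on universally Baire sets that we use.
\item \S\ref{sec:signatures} defines generic absoluteness and the definable Baire property.
\item \S\ref{sec:closure} proves the closure theorem.
\item \S\ref{sec:suslin} applies it to Suslin sets and to projective sets.
\item \S\ref{sec:main} proves the main theorem and the result on Sealing. It does not depend on \S\ref{sec:suslin}.
\end{itemize}

\section{Set theoretic background}\label{sec:background}

We work in $\ZFC$, and all forcing is set forcing.

\begin{notation}\leavevmode
\begin{itemize}
\item $\R$ is $2^\omega$, which we identify with its finite and countable powers. Elements of $\HC$ are coded by reals in the usual way.
\item For a countable $X\prec H_\theta$, $\pi_X:X\to M_X$ is the transitive collapse.
\item For an infinite ordinal $\gamma$, the space $\gamma^\omega$ has the basic open sets $[p]=\{g:p\subseteq g\}$ for $p\in\gamma^{<\omega}$. A set $D\subseteq\gamma^{<\omega}$ is \emph{dense} if every $p$ has an extension in $D$. We say that $g$ \emph{meets} $D$ if an initial segment of $g$ is in $D$, and that $g$ is \emph{$M$-generic} if it meets all dense sets in $M$.
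\item A \emph{$\gamma$-name} is a monotone map $\sigma:\gamma^{<\omega}\to2^{<\omega}$ such that each set $\{p:|\sigma(p)|\geq n\}$ is dense. We put $\sigma(g)=\bigcup_n\sigma(g\res n)$ and $\sigma^{-1}[A]=\{g\in\gamma^\omega:\sigma(g)\in A\}$. If $g$ is $M$-generic, the reals of $M[g]$ are the $\sigma(g)$ with $\sigma\in M$.
\item $O_A(\sigma)$ is the set of $p$ such that $\sigma^{-1}[A]$ is comeager in $[p]$.
\end{itemize}
\end{notation}

A set $A\subseteq\R$ is \emph{$\kappa$-universally Baire} if there are trees $T,S$ on $2\times\mathrm{Ord}$ such that $A=p[T]$ and $\Coll(\omega,\kappa)$ forces $p[T]=\R\setminus p[S]$. It is \emph{universally Baire} if this holds for all $\kappa$. The trees then give $A$ a \emph{canonical extension} to each generic extension.

\begin{fact}[{\cite[Thm.~2.1]{FMW}}]\label{fact:FMW}
If $\sigma^{-1}[A]$ has the Baire property for every $\kappa$-name $\sigma$, then $A$ is $\kappa$-universally Baire.
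\end{fact}

We will verify this condition by means of the following standard lemma.

\begin{lemma}\label{lem:hulls}
Let $\theta>2^\kappa$ be regular and let $C$ be a club of countable $X\prec H_\theta$ with $\kappa\in X$. For comeager many $g\in\kappa^\omega$ there is $X\in C$ such that $X\cap\kappa=\ran(g)$ and $\pi_X\circ g$ is $M_X$-generic.
\end{lemma}

\begin{proof}
Fix $F:H_\theta^{<\omega}\to H_\theta$ such that $C$ contains all nonempty countable sets closed under $F$. Let $t$ be a $k$-ary term built from $F$. Consider the $g$ such that $t(g\res k)$ is in $\ran(g)$ if it is an element of $\kappa$, and is met by $g$ if it is a dense subset of $\kappa^{<\omega}$. These $g$ form a dense open set. If $g$ is in all of these countably many sets, let $X$ be the closure of $\ran(g)$ under $F$.
\end{proof}

A set $A$ is \emph{$\infty$-Borel} if $A=\{x:L[S,x]\models\phi(S,x)\}$ for some formula $\phi$ and some set of ordinals $S$, called a \emph{code} for $A$. The theory $\AD^+$ says among other things that all sets of reals are $\infty$-Borel, and it passes to inner models containing all the reals \cite{Lar2}.

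The next three facts are due to Martin, Solovay, Steel and Woodin; see \cite{Lar,SteD}.

\begin{fact}\label{fact:hom}
If $W$ is $\beta$-homogeneously Suslin and $E\subseteq\R^2$ is analytic, then the set $\{x:\exists w\in W\,(w,x)\in E\}$ is $\beta$-weakly homogeneously Suslin. Hence it is $\kappa$-universally Baire for all $\kappa<\beta$.
\end{fact}

\begin{fact}\label{fact:woodin}
Assume there are class many Woodin cardinals.
\begin{enumerate}
\item $A\in\UB$ if and only if $A$ is $\beta$-homogeneously Suslin for all $\beta$.
\item Every set of reals definable over $\HC$ from parameters and predicates in $\UB$ is in $\UB$. Every relation in $\UB$ is uniformized by a function in $\UB$.
\item If $A\in\UB$, then $L(A,\R)\models\AD^+$. The theory of $L(A,\R)$ with $A$ and the reals as parameters is unchanged by forcing, when $A$ is given its canonical extension.
\end{enumerate}
\end{fact}

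\begin{fact}[Tree production lemma]\label{fact:tpl}
Let $\delta$ be Woodin and let $\phi(x,a)$ be a formula with a parameter $a$. Assume the following.
\begin{enumerate}
\item If $g$ is $V$-generic for a poset of size ${<}\delta$ and $h$ is $V[g]$-generic for a poset of size ${\leq}\delta$, then $V[g]$ and $V[g][h]$ agree on $\phi(x,a)$ for all reals $x\in V[g]$.
\item If $j:V\to M\subseteq V[G]$ is given by the stationary tower $\mathbb Q_{<\delta}$ and $x\in V[G]$ is a real, then $M\models\phi(x,j(a))$ if and only if $V[G]\models\phi(x,a)$.
\end{enumerate}
Then $\{x:\phi(x,a)\}$ is $\kappa$-universally Baire for all $\kappa<\delta$.
\end{fact}

Iteration trees enter only through the following statement.

\begin{fact}\label{fact:trees}
Let $\beta<\delta<\theta$ be uncountable cardinals with $\delta$ Woodin and $\theta$ inaccessible. Let $X\prec V_\theta$ be countable with $\beta,\delta\in X$. Consider the $2^\omega$-closed iteration trees $\T$ of length $\omega+1$ on $M_X$ which are based on $\pi_X(V_\delta)$ and have critical points above $\pi_X(\beta)$. Let $W$ be the set of (codes of) those $\T$ whose copy to $V$ by $\pi_X^{-1}$ has a well-founded last model. For $\T\in W$ let $i_\T:M_X\to M_\T$ be the embedding into the last model. Then:
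\begin{enumerate}
\item $W$ is $\beta$-homogeneously Suslin.
\item For every real $x$ there are $\T\in W$ and an $M_\T$-generic $g\in i_\T(\pi_X(\delta))^\omega$ with $x\in M_\T[g]$.
\item For every $\T\in W$ there is an elementary $k:M_\T\to V_\theta$ with $k\circ i_\T=\pi_X^{-1}$.
\end{enumerate}
\end{fact}

Item (1) is Windszus's theorem \cite[Lemma 1.1]{SteS}. Item (2) is Neeman's genericity iteration \cite[\S7]{Nee} together with the existence of well-founded branches \cite{MS}, as used in \cite{SteS}. For (3), let $i:V\to N$ be the embedding of the copied tree. The copy map embeds $M_\T$ into $i(V_\theta)$, and its composition with $i_\T$ is $i(\pi_X^{-1})$. By absoluteness $N$ has such an embedding. Since $i$ fixes $M_\T$ and $i_\T$, (3) follows by elementarity.

\section{Which signatures give a forcing invariant model companion?}\label{sec:signatures}

Let $\A$ be a family of sets of reals. By \emph{$\A$-definable} we mean definable with parameters over $(\HC,\in,A:A\in\A)$.

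\begin{definition}\leavevmode
\begin{itemize}
\item $\A$ is \emph{generically absolute} if there are a formula $\phi$ and a set $a$ such that for every $V$-generic $G$
\begin{equation}\label{eq:abs}
(\HC^V,\in,A:A\in\A)\prec(\HC^{V[G]},\in,A':A\in\A),
\end{equation}
where $A'=\{x\in\R^{V[G]}:V[G]\models\phi(x,A,a)\}$. The formula may use a predicate for $V$.
\item $\A$ is \emph{persistent} if no injective $\omega_1$-sequence of reals is $\A$-definable, and in every $V[G]$ there are some sets $A'$ satisfying (\ref{eq:abs}).
\item $\A$ \emph{has Skolem functions} if every $\A$-definable subset of $\R^2$ is uniformized by an $\A$-definable function.
\end{itemize}
\end{definition}

Let $\tau_\A$ be the signature of \cite{VV}, with predicates for the $\Delta_0$-formulae and for the members of $\A$. Suppose that $\A$ contains all $\A$-definable sets of reals. By \cite[Thm.~5.2]{VV}, the $\tau_\A$-theory of $\HC$ is the model companion of the $\tau_\A$-theory of $V$. Since $\A$ contains the singletons, $\A$ is generically absolute exactly when this model companion holds in every $\HC^{V[G]}$, for some definable interpretation of the predicates. We then call the model companion \emph{forcing invariant}.

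Our proofs will mostly use just persistence.

\begin{lemma}\label{lem:persistent}
If $\A$ is generically absolute, then it is persistent, and every $\A$-definable set of reals has the Baire property.
\end{lemma}

\begin{proof}
These are Solovay's arguments. By (\ref{eq:abs}) it suffices to consider definitions with parameters from $V$ in an extension $V[G]$ by $\Coll(\omega,\R)$. By homogeneity, a sequence of reals so defined takes its values in the countable set $\R^V$. The Cohen reals over $V$ are comeager in $V[G]$, and for each such $x$ the model $V[G]$ is an extension of $V[x]$ by the same collapse. Hence the membership of $x$ in a set so defined is decided by a Cohen condition.
\end{proof}

\begin{definition}
For a set $y$, let $y^*$ be the least transitive set which has $y$ as an element and is closed under taking finite subsets. An \emph{operator} is a function $c$ on $\HC$ such that each $c(y)$ is a countable family of subsets of $y^*$.
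\end{definition}

When we specify an operator on some arguments only, its other values are empty. Note that $\gamma^{<\omega}\subseteq\sigma^*$ for every $\gamma$-name $\sigma$.

\begin{definition}\label{def:dbp}
An $\A$-definable set $A\subseteq\R$ has the \emph{definable Baire property} in $\A$ if there is an $\A$-definable operator $c$ with the following property. For every countably infinite $\gamma$ and every $\gamma$-name $\sigma$, $c(\sigma)$ consists of dense subsets of $\gamma^{<\omega}$, and for every $g$ meeting all of them
\[
\sigma(g)\in A\iff g\text{ meets }O_A(\sigma).
\]
\end{definition}

We do not ask for a definable enumeration of $c(\sigma)$. The next lemma gives two sources of this property.

\begin{lemma}\label{lem:dbp}\leavevmode
\begin{enumerate}
\item If $\A$ is generically absolute and has Skolem functions, then every $\A$-definable set of reals has the definable Baire property in $\A$.
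\item Let $N\supseteq\R$ be an inner model of $\ZF$ with no injective $\omega_1$-sequence of reals, and let $S\in N$ be an $\infty$-Borel code for $A$. Then $A$ has the definable Baire property in $\{A,C\}$, for a set of reals $C$ definable in $N$ from $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\sigma$ be a $\gamma$-name, with $\gamma$ countable. By Lemma~\ref{lem:persistent} there are dense sets $D_n$ $(n\in\omega)$ such that the equivalence of Def.~\ref{def:dbp} holds for all $g$ meeting every $D_n$. Each surjection $h:\omega\to\gamma$ gives a canonical real coding $(h,\sigma)$. So a Skolem function selects such a sequence $(D^h_n:n\in\omega)$, definably in $h$ and $\sigma$. Let $c(\sigma)$ consist of the sets
\[
D_{n,p}=\{q: q\in D^h_n\text{ for nonmeager many }h\in[p]\}\qquad(n\in\omega,\ p\in\gamma^{<\omega}).
\]
They are dense, since the surjections are comeager and $\gamma^{<\omega}$ is countable. Suppose $g$ meets all of them. For each $n$, the set of $h$ such that $g$ meets $D^h_n$ has the Baire property and is nonmeager in every $[p]$, so it is comeager. Hence there is one $h$ such that $g$ meets every $D^h_n$, and the equivalence holds for $g$.

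(2) Let $c(\sigma)$ be the set of dense subsets of $\gamma^{<\omega}$ in $L[S,\sigma]$. It is well-orderable in $N$, hence countable. Let $C$ be the graph of $c$ in the codes. The $L[S,\sigma]$-generic $g$ are comeager. So $p$ forces $L[S,\sigma(\dot g)]\models\phi(S,\sigma(\dot g))$ over $L[S,\sigma]$ exactly when $p\in O_A(\sigma)$. Now apply the forcing theorem.
\end{proof}

\section{Generic absoluteness and countable elementary submodels}\label{sec:closure}

\begin{definition}
An operator $c$ is \emph{absorbed at} a set $y$ if, for $\theta=(2^{|y^*|})^+$, there is a club of countable $X\prec H_\theta$ with $y\in X$ and $c(\pi_X(y))\subseteq M_X$.
\end{definition}

\begin{remark}\label{rem:absorbed}
Suppose $c$ is absorbed at every set, $\lambda$ is inaccessible, and $Y\prec V_\lambda$ is countable with $c\in Y$. Then $c(\pi_Y(y))\subseteq M_Y$ for all $y\in Y$. Indeed $Y$ has as an element a club witnessing absorption at $y$, and $Y\cap H_\theta$ belongs to this club.
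\end{remark}

\begin{theorem}\label{thm:closure}\leavevmode
\begin{enumerate}
\item If $\A$ is persistent, then every $\A$-definable operator is absorbed at every set.
\item Let $T$ be a set of ordinals and let $\lambda$ be an uncountable strong limit cardinal. Assume that, in every extension by an $\omega_1$-preserving poset of size ${<}\lambda$, $\R\cap L[T,x]$ is countable for all reals $x$. Then
\[
c_T(z)=\mathcal P(z^*)\cap L(T,z)
\]
defines an operator which is absorbed at every $y\in H_\lambda$.
\end{enumerate}
\end{theorem}

Here $L(T,z)$ is the least inner model of $\ZF$ having $T$ and $z$ as elements. Both parts follow from a single lemma, which turns a failure of absorption into an uncountable sequence of reals.

\begin{lemma}\label{lem:coding}
Suppose the operator $c$ is not absorbed at $y$. Then there is an extension $V[G]$ by an $\omega_1$-preserving poset of size ${<}\beth_\omega(|y^*|)$ which has a real $x$ and an injective sequence of reals $\vec r=(r_i:i<\omega_1)$ such that:
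\begin{enumerate}
\item $\vec r$ is definable from $x$ over $(\HC^{V[G]},\in,c')$ for every function $c'\in V[G]$ on $\HC^{V[G]}$ extending $c$;
\item if $c=c_T$, then $\vec r\in L[T,x]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta=(2^{|y^*|})^+$. By assumption the set
\[
S_0=\{X\prec H_\theta: X\text{ is countable},\ y\in X,\ c(\pi_X(y))\not\subseteq M_X\}
\]
is stationary. The set $y^*$ is uncountable, since otherwise no $X$ with $c(y)\in X$ would be in $S_0$.

\smallskip
\emph{Step 1: a tree of approximations.}
Let $V_1$ be obtained by adding a Cohen real and then collapsing $H_\theta^V$ to $\omega_1$ with countable conditions. This forcing is proper, so $S_0$ remains stationary. It also has the $\omega_1$-approximation property \cite[Lemma 13]{Ham}: if $Z\subseteq y^*$ is in $V_1$ and $Z\cap z\in V$ for all $z$ countable in $V$, then $Z\in V$.

In $V_1$ fix a continuous increasing chain $(X_\alpha:\alpha<\omega_1)$ of countable sets with union $H_\theta^V$, and a bijection $e:\omega_1\to y^*$ with $e(0)=y$. Then
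\[
S=\{\alpha<\omega_1:X_\alpha\in S_0\text{ and }X_\alpha\cap y^*=e[\alpha]\}
\]
is stationary. List $\mathcal P(y^*)^V$ without repetitions as $(Z_i:i<\omega_1)$. Let $\chi_i\in2^{\omega_1}$ be the characteristic function of $e^{-1}[Z_i]$, and let
\[
\mathbb T=\{\chi_i\res\xi: i,\xi<\omega_1\}.
\]
Every countable subset of $y^*$ is contained in some $e[\xi]$. So by the approximation property the $\chi_i$ are the only uncountable branches of $\mathbb T$ in $V_1$.

Let $s_i$ be the shortest initial segment of $\chi_i$ which is not an initial segment of any $\chi_j$ with $j<i$. The \emph{$i$-th tail} is the set of nodes $t\in\mathbb T$ with $s_i\subsetneq t\subseteq\chi_i$. The tails are pairwise disjoint and none of them contains any $s_j$. Let $\mathbb T'$ be $\mathbb T$ with all tails removed. It has no uncountable chain. By \cite{BMR} there is a ccc extension $V_2$ of $V_1$ with a function $f:\mathbb T'\to\omega$ which is injective on chains.

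Let $w(s_i)$ be the least $\alpha$ with $Z_i\in X_\alpha$, and let $E=\{(\xi,\eta):e(\xi)\in e(\eta)\}$. In $V_2$ fix a well-order $\lhd$ of $\HC$, and consider the relational structure
\[
\mathfrak B=(\HC^{V_2},\in,\lhd,E,f,w).
\]

\smallskip
\emph{Step 2: new reals from the operator.}
Work in $V_2$. Let $N\prec\mathfrak B$ be countable with $\alpha=N\cap\omega_1\in S$. Then $N$ is transitive. Let $\rho$ be the Mostowski collapse of $(\alpha,E\cap\alpha^2)$. It is determined by the structure $N$, and $\rho=\pi_{X_\alpha}\circ e\res\alpha$. In particular $\rho(0)=\pi_{X_\alpha}(y)\in\HC^V$, and the range of $\rho$ is $\rho(0)^*$.

For $b\in c(\rho(0))$ let $\hat b\in2^\alpha$ be the characteristic function of $\rho^{-1}[b]$. Let $R(N)$ be the set of reals which are not in $N$ and are definable with parameters over $(N,\hat b)$ for some $b\in c(\rho(0))$. It is countable.

\begin{claim}
$R(N)$ is not empty.
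\end{claim}

Since $X_\alpha\in S_0$, we can fix $b\in c(\rho(0))\setminus M_{X_\alpha}$. The set $\pi_{X_\alpha}^{-1}[b]$ is in $V$, so $\hat b\res\xi\in\mathbb T$ for all $\xi<\alpha$.

Suppose first that $\hat b\res\xi\notin N$ for some $\xi<\alpha$. Then $\xi$ is infinite. Composing $\hat b\res\xi$ with a bijection $\omega\to\xi$ from $N$ gives an element of $R(N)$. So we may assume that $\hat b\res\xi\in N$ for all $\xi<\alpha$.

Suppose next that $\hat b\res\xi\in\mathbb T'$ for cofinally many $\xi<\alpha$. Then $\xi\mapsto f(\hat b\res\xi)$ is an injection of a cofinal subset of $\alpha$ into $\omega$, definable over $(N,\hat b)$. Using $\lhd$ to choose an injection of each $\xi<\alpha$ into $\omega$, we get a definable injection of $\alpha$ into $\omega$. This gives a definable real coding a well-order of type $\alpha$. Such a real is not in $N$, so it is in $R(N)$.

In the remaining case there is $\xi_0<\alpha$ such that $\hat b\res\xi$ lies in a tail whenever $\xi_0\leq\xi<\alpha$. We show that this is impossible. If such a $\hat b\res\xi$ is in the $i$-th tail, then $s_i$ is a proper initial segment of $\hat b$ which belongs to $\mathbb T'$. So $s_i$ has length less than $\xi_0$, and $\hat b\res\xi_0$ is also in the $i$-th tail. Therefore $i$ does not depend on $\xi$, and $\hat b=\chi_i\res\alpha$. Now $s_i\in N$, so $w(s_i)<\alpha$ and $Z_i\in X_\alpha$. Hence $b=\pi_{X_\alpha}(Z_i)\in M_{X_\alpha}$, a contradiction. The Claim is proved.

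\smallskip
\emph{Step 3: coding.}
In $V_2$ build a continuous increasing chain $(N'_\alpha:\alpha<\omega_1)$ of countable elementary substructures of $\mathfrak B$ such that $\alpha\subseteq N'_\alpha$, and such that $R(N'_\alpha)\subseteq N'_{\alpha+1}$ whenever $R(N'_\alpha)$ is defined. The set of $\alpha\in S$ with $N'_\alpha\cap\omega_1=\alpha$ is stationary. Shoot a club through it without adding reals \cite{BHK}. Let $(N_i:i<\omega_1)$ list in increasing order the $N'_\alpha$ with $\alpha$ in this club. This chain is continuous, and
\[
\emptyset\neq R(N_i)\subseteq N_{i+1}\setminus N_i.
\]
In particular the sets $R(N_i)$ are pairwise disjoint.

Choose a real $r_i$ coding the structure $N_{i+1}$. These reals are distinct. By almost disjoint coding \cite{JS}, a further ccc forcing adds a set $a\subseteq2^{<\omega}\times\omega$ such that for all $i$, all $r\in R(N_i)$ and all $n$,
\[
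r_i(n)=1\iff (r\res m,n)\in a\text{ for infinitely many }m.
\]
Let $V[G]$ be the final model, and let $x$ code $a$ and $N_0$.

The sequences $(N_i)$ and $(r_i)$ are now recovered from $x$ by recursion. From $N_i$ compute $\rho$. From $N_i$ and $c(\rho(0))$ compute $R(N_i)$. From $a$ and any element of $R(N_i)$ compute $r_i$, and hence $N_{i+1}$. At limits take unions. The operator is evaluated only at elements of $\HC^V$, and all the other operations are absolute. This gives (1). For (2), note that $L[T,x]$ computes $c_T(z)$ uniformly for $z\in L[T,x]$, so the whole recursion can be carried out in $L[T,x]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closure}]
(1) Suppose an $\A$-definable operator $c$ is not absorbed at some set. Take $V[G]$ as in the lemma and sets $A'$ as in (\ref{eq:abs}). The definition of $c$ gives in the larger structure a function $c'$ extending $c$. So the larger structure defines an injective $\omega_1$-sequence of reals from some parameter. By elementarity so does the smaller one, against persistence.

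(2) If the real $x$ codes $z$, then $L(T,z)\subseteq L[T,x]$ and $z^*$ is countable in $L[T,x]$. So $c_T(z)$ is countable. Now apply the second part of the lemma.
\end{proof}

\section{Suslin sets and projective absoluteness}\label{sec:suslin}

For sets with a suitable tree representation, absorption gives universal Baireness without any large cardinals.

\begin{definition}
$A$ is \emph{definably Suslin} in $\A$ if $A=p[T]$ for a tree $T$ on some $2\times\eta$, and there is a surjection $\psi$ from an $\A$-definable set of reals onto $\eta$ such that the relations $\psi(v)\leq\psi(w)$ and $(s,(\psi(w_0),\dots,\psi(w_{|s|-1})))\in T$ are $\A$-definable.
\end{definition}

For example, the projection of a set with an $\A$-definable scale is definably Suslin.

\begin{theorem}\label{thm:suslin}\leavevmode
\begin{enumerate}
\item If $\A$ is persistent and $A$ is definably Suslin in $\A$, then $A$ is universally Baire.
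\item Let $T$ be a tree on $2\times\mathrm{Ord}$, viewed as a set of ordinals. If $T$ and $\lambda$ satisfy the hypothesis of Thm.~\ref{thm:closure}(2), then $p[T]$ is $\kappa$-universally Baire for all $\kappa<\lambda$.
\end{enumerate}
\end{theorem}

We first isolate what the operator has to provide.

\begin{lemma}\label{lem:strategy}
Let $\sigma$ be a $\kappa$-name and let $c$ be an operator absorbed at $\sigma$. Assume that for every countably infinite $\gamma$ and every $\gamma$-name $\tau$ there is $R\in c(\tau)$, a tree of strictly increasing finite sequences from $\gamma^{<\omega}$, such that:
\begin{enumerate}
\item[(R1)] if $(p_0,\dots,p_n)\in R$ and $q\supseteq p_n$, then $(p_0,\dots,p_n,r)\in R$ for some $r\supseteq q$;
\item[(R2)] $\tau(\bigcup_np_n)\in A$ for every infinite branch $(p_n:n\in\omega)$ of $R$;
\item[(R3)] if $g$ meets all dense sets in $c(\tau)$ and $\tau(g)\in A$, then every initial segment of $g$ has an extension $p$ with $(p)\in R$.
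\end{enumerate}
Then $\sigma^{-1}[A]$ has the Baire property.
\end{lemma}

\begin{proof}
The set $\sigma^{-1}[A]$ is comeager in the open set of all $g$ meeting $O_A(\sigma)$. So it suffices to show that, outside a meager set, $\sigma(g)\in A$ implies that $g$ meets $O_A(\sigma)$. By Lemma~\ref{lem:hulls} we may assume that there is a countable $X\prec H_\theta$ with $A,\sigma\in X$ such that $\bar g=\pi_X\circ g$ is $M_X$-generic and $c(\tau)\subseteq M_X$, where $\tau=\pi_X(\sigma)$. Take $R\in c(\tau)$ as in the statement, and write $R=\pi_X(R')$.

By elementarity $R'$ satisfies (R1). It also satisfies (R2) with $\sigma$ in place of $\tau$. Otherwise there would be a counterexample in $X$, and its collapse would be a branch of $R$ with the same value.

Suppose $\sigma(g)=\tau(\bar g)$ is in $A$. By (R3) and genericity, $\bar g$ meets $\{p:(p)\in R\}$. So $(p)\in R'$ for some $p\subseteq g$. By (R1) and (R2), $R'$ gives a strategy in the Banach--Mazur game below $p$ all of whose outcomes are in $\sigma^{-1}[A]$. Hence $p\in O_A(\sigma)$.
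\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:suslin}]
Let $A=p[T]$ and fix a $\gamma$-name $\tau$ with $\gamma$ countable. In each case we define a countable family $\mathcal D$ of dense sets and a set $D\subseteq\gamma^{<\omega}\times T$ such that:
\begin{enumerate}
\item[(D1)] if $(p,(s,u))\in D$, then $s\subseteq\tau(p)$;
\item[(D2)] if $(p,t)\in D$ and $q\supseteq p$, then $(r,t')\in D$ for some $r\supsetneq q$ and some immediate successor $t'$ of $t$;
\item[(D3)] if $g$ meets all sets in $\mathcal D$ and $\tau(g)\in A$, then every initial segment of $g$ has an extension $p$ with $(p,\emptyset)\in D$.
\end{enumerate}
Given these, put a strictly increasing sequence $(p_0,\dots,p_n)$ in $R$ if $(p_0,\emptyset)\in D$ and the following recursion is defined up to $t_n$: let $t_0=\emptyset$, and let $t_{k+1}$ be the lexicographically least immediate successor of $t_k$ with $(p_{k+1},t_{k+1})\in D$. Let $c(\tau)=\mathcal D\cup\{R\}$. Then (D2) gives (R1) and (D3) gives (R3). An infinite branch $(p_n)$ of $R$ yields a branch $(t_n)$ of $T$, whose first coordinate is $\tau(\bigcup_np_n)$ by (D1). This gives (R2). By Lemma~\ref{lem:strategy} and Fact~\ref{fact:FMW}, it remains to find $\mathcal D$ and $D$ for which $c$ is absorbed.

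\smallskip
For (2), let $\mathcal D$ consist of the dense sets in $L(T,\tau)$. For $t=(s,u)$, put $(p,t)$ in $D$ if $s\subseteq\tau(p)$ and $p$ forces over $L(T,\tau)$ that $T$ has a branch through $t$ with first coordinate $\tau(\dot g)$. The forcing theorem and the absoluteness of well-foundedness give (D1)--(D3). We have $c(\tau)\subseteq c_T(\tau)$, so Thm.~\ref{thm:closure}(2) applies.

\smallskip
For (1) we use a derivative of the kind found in \cite{Kec}. For $t\in T$ let $B_t$ be the set of $g\in\gamma^\omega$ such that $T$ has a branch through $t$ with first coordinate $\tau(g)$. By recursion on $\xi<\omega_1$, let $\mathcal N_\xi$ consist of the closures of those sets
\[
(B_t\cap[p])\setminus\bigcup\{F:F\in\mathcal N_\zeta\text{ for some }\zeta<\xi\}\qquad(t\in T,\ p\in\gamma^{<\omega})
\]
which are nonempty and nowhere dense. After fixing an enumeration of $\gamma$, we may identify closed sets with reals.

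If the earlier families are countable, then $\mathcal N_\xi$ has a well-order which is $\A$-definable from them, obtained by comparing least indices $(t,p)$. By persistence $\mathcal N_\xi$ is countable. So the recursion is $\A$-definable. A member of $\mathcal N_\xi$ has a point outside all earlier closed sets, so the families are pairwise disjoint. If they were all nonempty, their least elements would form an $\A$-definable injective $\omega_1$-sequence. Hence some $\mathcal N_\xi$ is empty.

Let $\mathcal N$ be the union of the families before the first empty one, and let $K_t=B_t\setminus\bigcup\mathcal N$. Then every nonempty set $K_t\cap[p]$ is somewhere dense. Let $\mathcal D$ consist of the sets $\{p:[p]\cap F=\emptyset\}$ for $F\in\mathcal N$. For $t=(s,u)$, put $(p,t)$ in $D$ if $s\subseteq\tau(p)$ and $K_t$ is dense in $[p]$.

(D1) is clear. (D3) holds because any $g$ as in (D3) is in $K_\emptyset$. For (D2), $K_t$ intersects $[q]$, so $K_{t'}$ intersects $[q]$ for some immediate successor $t'=(s',u')$ of $t$. Then $K_{t'}$ is dense in some $[r]$ with $r\supsetneq q$ and $|\tau(r)|\geq|s'|$. As $K_{t'}$ intersects $[r]$, we have $s'\subseteq\tau(r)$. The resulting operator $c$ is $\A$-definable, so Thm.~\ref{thm:closure}(1) applies.
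\end{proof}

\subsection{Projective sets}

\emph{Projective absoluteness} says that the empty family is generically absolute. \emph{Two-step} projective absoluteness says that this is so in every generic extension.

\begin{theorem}\label{thm:projective}
Projective absoluteness implies that every $\boldsymbol\Sigma^1_3$ set is universally Baire. If every projective relation has a projective uniformization, the following are equivalent:
\begin{enumerate}
\item Projective absoluteness.
\item Every projective set is universally Baire.
\item Two-step projective absoluteness.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume projective absoluteness. The Shoenfield tree shows that $\boldsymbol\Sigma^1_2$ sets are definably Suslin. So they are universally Baire, and every set has a sharp \cite[Thm.~3.4]{FMW}. Then $\boldsymbol\Pi^1_2$ sets have projective scales, by the Martin--Solovay construction \cite[\S8H]{Mos}. So $\boldsymbol\Sigma^1_3$ sets are definably Suslin, and Thm.~\ref{thm:suslin} applies.

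Now assume uniformization. Fix projective functions $F_k:\R\to\R$ $(k\in\omega)$ which are Skolem functions for all formulae of second order arithmetic.

(1) implies (2). For a $\gamma$-name $\tau$ with $\gamma$ countable, let $\tau_k(p)$ be the longest $s\in2^{\leq|p|}$ such that $s\subseteq F_k(\tau(g))$ for comeager many $g\in[p]$. By Lemma~\ref{lem:persistent}, $\tau_k$ is a $\gamma$-name and $\tau_k(g)=F_k(\tau(g))$ for comeager many $g$. Each map $\tau\mapsto\{\tau_k\}$ is a definable operator.

Let $A=\{x:\phi(x,z)\}$ be projective. By Lemma~\ref{lem:dbp}, some operator $c$ witnesses its definable Baire property. Let $\sigma$ be a $\kappa$-name, and let $U$ be the set of $p\in\kappa^{<\omega}$ forcing $\phi(\sigma(\dot g),z)$. By Thm.~\ref{thm:closure} and a diagonal intersection, club many countable $X\prec H_{(2^\kappa)^+}$ have the following properties: $\sigma,z,U\in X$; $c(\pi_X(\sigma))\subseteq M_X$; and $\tau_k\in M_X$ for all $k$ and all $\pi_X(\kappa)$-names $\tau\in M_X$.

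Fix such an $X$ and let $\bar\sigma=\pi_X(\sigma)$. For comeager many $g$ the reals of $M_X[g]$ are closed under all $F_k$, so $M_X[g]$ is correct about projective statements. For these $g$ we have $\bar\sigma(g)\in A$ if and only if $g$ meets $\pi_X(U)$. The set $\pi_X(U)$ is closed under extensions, and contains every $p$ such that it is dense among the extensions of $p$. It follows that $\pi_X(U)=O_A(\bar\sigma)$. Since $c(\bar\sigma)\subseteq M_X$, the equivalence now holds for \emph{every} $M_X$-generic $g$. By Lemma~\ref{lem:hulls}, $\sigma^{-1}[A]$ differs from $\{g:g\text{ meets }U\}$ by a meager set. So $A$ is universally Baire.

(2) implies (3). This direction is well known. Given a two-step iteration, take a countable $X\prec H_\theta$ which contains it, together with absolutely complementing trees for all the sets $\{x:F_k(x)(n)=1\}$. Let $g*h$ be $M_X$-generic for the collapsed iteration. The collapsed trees compute the $F_k$ correctly in $M_X[g]$ and in $M_X[g][h]$. So both models are correct about projective statements, and they agree with each other. Now use the elementarity of $X$.

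Finally, (3) trivially implies (1).
\end{proof}

\subsection{Trees for $\Pi^2_1$ formulae}

Let $\lambda$ be a limit of Woodin cardinals. Let $\UB_\lambda$ be the family of sets which are $\kappa$-universally Baire for all $\kappa<\lambda$, and call a generic extension \emph{small} if its poset has size ${<}\lambda$. A $(\Sigma^2_1)^{\UB_\lambda}$ formula $\phi(x)$ is one of the form
\[
\exists B\in\UB_\lambda\ (\HC,\in,B)\models\vartheta(x).
\]

\begin{corollary}\label{cor:wilson}
Let $\lambda$ be a limit of Woodin cardinals. The following are equivalent:
\begin{enumerate}
\item For every $(\Sigma^2_1)^{\UB_\lambda}$ formula $\phi$, any two small extensions $V[g]\subseteq V[g][h]$ agree on $\exists z\in\R\,\neg\phi(x,z)$ for all reals $x\in V[g]$.
\item For every $(\Sigma^2_1)^{\UB_\lambda}$ formula $\phi$ there is a tree in $V$ which projects to $\{x:\neg\phi(x)\}$ in every small extension.
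\end{enumerate}
\end{corollary}

\begin{proof}
(2) implies (1) by the absoluteness of well-foundedness.

For the converse we use Woodin's results on the derived model $\mathbf D=L(\R^*,\mathrm{Hom}^*)$ at $\lambda$; see \cite{SteD,Lar2}. Any small extension $V[g]$ can be absorbed in the construction of $\mathbf D$, and then:
\begin{itemize}
\item $\mathbf D\models\AD^+$, and each real of $\mathbf D$ lies in a small extension of $V[g]$.
\item Each $B\in\UB_\lambda^V$ has a canonical extension $B^*\in\mathbf D$, and $(\HC^V,\in,B)\prec(\HC^{\mathbf D},\in,B^*)$.
\item $V[g]\models\phi(x)$ if and only if $\mathbf D$ satisfies the $\Sigma^2_1$ formula $\exists B\subseteq\R\ (\HC,\in,B)\models\vartheta(x)$.
\item In $\mathbf D$ the class $\Sigma^2_1$ has the scale property, is closed under real quantifiers, and contains the relation ``$y$ is ordinal definable from $x$''. Every true $\Sigma^2_1(x)$ statement has a $\Delta^2_1(x)$ witness.
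\end{itemize}
Let $U$ be a universal $\Sigma^2_1$ set of $\mathbf D$, given by the formula $\vartheta$. Let $T$ be the tree of a $\Sigma^2_1$ scale on $U$. By homogeneity $T\in V$.

Let $x$ be a real in a small extension $V[g]$. In $\mathbf D$ some real $z$ lists all reals ordinal definable from $x$. This is a $\Pi^2_1$ property of $(x,z)$, so by (1) there is such a $z$ in $V[g]$. Hence $\R\cap L[T,x]$ is countable in $V[g]$. By Thm.~\ref{thm:suslin}(2), the set $U_0=U\cap V$ is in $\UB_\lambda$.

It remains to show that $U_0^*=U$. The trees for $\R\setminus U_0$ then combine into a tree projecting to the complement of $U$ in all small extensions, and (2) follows by universality. Since $U=p[T]$ in $\mathbf D$, the absoluteness of well-foundedness gives $U\subseteq U_0^*$.

Let $x\in U_0$, and let $B\in\mathbf D$ be a $\Delta^2_1(x)$ witness to this. Every set of reals definable without parameters over $(\HC^{\mathbf D},\in,B)$ is $\Delta^2_1(x)$, hence the projection of a tree in $V$. By the Tarski--Vaught test, $(\HC^V,\in,B\cap V)\prec(\HC^{\mathbf D},\in,B)$. Moreover $B$ is the preimage of $U$ under a map recursive in $x$. So in $V$, for every $x\in U_0$ some continuous preimage $B'$ of $U_0$ satisfies $(\HC,\in,B')\models\vartheta(x)$. This is a first order property of $(\HC^V,\in,U_0)$, so it holds of $U_0^*$ in $\mathbf D$. Therefore $U_0^*\subseteq U$.
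\end{proof}

\section{Universal Baireness for generically absolute predicates}\label{sec:main}

In the presence of Woodin cardinals we do not need to start from a tree representation.

\begin{theorem}\label{thm:main}
Assume there are class many Woodin cardinals. If $\A$ is persistent and $A$ has the definable Baire property in $\A$, then $A$ is universally Baire.
\end{theorem}

By Thm.~\ref{thm:closure}, each suitable countable $X\prec V_\theta$ has a term whose collapse computes $A$ in the generic extensions of $M_X$. The difficulty is that this term may depend on $X$. We find an $X$ for which it is stable under the extensions of $X$ that come from genericity iterations.

\begin{proof}
Fix an infinite cardinal $\kappa$. We show that $A$ is $\kappa$-universally Baire. Let $\delta_0<\delta_1<\cdots$ be Woodin cardinals above $\kappa$, and let $\theta$ be an inaccessible cardinal above them all. Put $\beta_0=\kappa^+$ and $\beta_{n+1}=\delta_n^+$. Let $y=(\Sigma_n:n\in\omega)$, where $\Sigma_n$ is the set of all $\delta_n$-names.

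Let $c$ witness the definable Baire property of $A$. We define a second operator $d$. If $z=(z_n:n\in\omega)\in\HC$ and each $z_n$ is a set of $\gamma_n$-names for some $\gamma_n$, then the only element of $d(z)$ is
\[
\{(n,\sigma,p):\sigma\in z_n\text{ and }p\in O_A(\sigma)\}.
\]
Both operators are $\A$-definable. So they are absorbed at every set, by Thm.~\ref{thm:closure}.

Call $X$ a \emph{hull} if $X\prec V_\theta$ is countable and $\kappa,y,c,d\in X$. By Remark~\ref{rem:absorbed}, each hull $X$ has a unique element $t^X$ such that $d(\pi_X(y))=\{\pi_X(t^X)\}$. Let
\[
t^X_n=\{(\sigma,p):(n,\sigma,p)\in t^X\}.
\]
The same remark applies to $c$. Thus for every $\sigma\in\pi_X(\Sigma_n)$ and every $M_X$-generic $g\in\pi_X(\delta_n)^\omega$,
\begin{equation}\label{eq:term}
\sigma(g)\in A\iff\exists m\ (\sigma,g\res m)\in\pi_X(t^X_n).
\end{equation}

Say that a hull $Y$ is an \emph{$n$-extension} of $X$ if $X\subseteq Y$ and $Y\cap V_{\beta_n}=X\cap V_{\beta_n}$. In this case $\pi_X$ and $\pi_Y$ agree on $X\cap V_{\beta_n}$. For $m<n$ this set contains $\Sigma_m$ and $t^X_m$, and $\pi_X(t^X_m)$ depends only on $\pi_X(\Sigma_m)$. Therefore
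\begin{equation}\label{eq:lower}
t^Y_m=t^X_m\quad\text{for all }m<n.
\end{equation}

\begin{claim}
There are a hull $X$ and $n\in\omega$ such that $t^Y_n=t^X_n$ for every $n$-extension $Y$ of $X$.
\end{claim}

Suppose not. Define hulls $X_s$ for $s\in2^{<\omega}$, starting from any hull $X_\emptyset$. If $|s|=n$, let $X_{s^\frown0}=X_s$, and let $X_{s^\frown1}$ be an $n$-extension $Y$ of $X_s$ with $t^Y_n\neq t^{X_s}_n$. For $r\in2^\omega$, the union $X_r=\bigcup_kX_{r\res k}$ is a hull, and it is an $(n+1)$-extension of $X_{r\res(n+1)}$ for each $n$. By (\ref{eq:lower}),
\[
t^{X_r}_n=t^{X_{r\res(n+1)}}_n.
\]
So if $r$ and $r'$ first differ at $n$, then $t^{X_r}_n\neq t^{X_{r'}}_n$. Thus $r\mapsto t^{X_r}$ is injective. But $t^{X_r}\in X_r$, so this map sends $2^\omega$ into the countable set $\bigcup_{s\in2^{<\omega}}X_s$. This contradiction proves the Claim.

\smallskip
Fix $X$ and $n$ as in the Claim, and let $\bar t=\pi_X(t^X_n)$. Let $W$ be given by Fact~\ref{fact:trees} for $X$, $\beta_n$ and $\delta_n$. Take $\T\in W$ and an elementary $k:M_\T\to V_\theta$ with $k\circ i_\T=\pi_X^{-1}$. Then $Y=\ran(k)$ is a hull containing $X$, with $M_Y=M_\T$ and $\pi_Y=k^{-1}$. The map $i_\T$ fixes $\pi_X(V_{\beta_n})$ and all of its elements, so $Y$ is an $n$-extension of $X$. Hence
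\[
\pi_Y(t^Y_n)=\pi_Y(t^X_n)=i_\T(\bar t).
\]

Now apply (\ref{eq:term}) to these hulls $Y$, and recall that every real is generic over one of the models $M_\T$ by Fact~\ref{fact:trees}(2). We obtain that $x\in A$ if and only if there is $\T\in W$ such that:
\begin{quote}
for some $\sigma\in i_\T(\pi_X(\Sigma_n))$, some $M_\T$-generic $g\in i_\T(\pi_X(\delta_n))^\omega$ and some $m$, we have $x=\sigma(g)$ and $(\sigma,g\res m)\in i_\T(\bar t)$.
\end{quote}
This condition is analytic in $x$ and the code of $\T$. The set $W$ is $\beta_n$-homogeneously Suslin and $\beta_n>\kappa$. By Fact~\ref{fact:hom}, $A$ is $\kappa$-universally Baire.
\end{proof}

\begin{corollary}\label{cor:main}
Assume there are class many Woodin cardinals. For $A\subseteq\R$ the following are equivalent:
\begin{enumerate}
\item $A$ is universally Baire.
\item $A$ belongs to a generically absolute family which has Skolem functions.
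\item $A$ is $\infty$-Borel in $L(A,\R)$, and $A$ has a definition (with arbitrary parameters) under which forcing cannot change the theory of $L(A,\R)$ with $A$ and the reals as parameters.
\item $A$ has the definable Baire property in some generically absolute family.
\end{enumerate}
In particular, suppose $\A$ contains all $\A$-definable sets of reals and has Skolem functions. Then the model companion of the $\tau_\A$-theory of $V$ is forcing invariant if and only if $\A\subseteq\UB$.
\end{corollary}

\begin{proof}
(1) implies (2) and (3) by Fact~\ref{fact:woodin}; for (2) use the family $\UB$. (2) implies (4) by Lemma~\ref{lem:dbp}(1). (4) implies (1) by Lemma~\ref{lem:persistent} and Thm.~\ref{thm:main}.

Assume (3). Then finitely many sets of reals definable in $L(A,\R)$ from $A$ and reals always form a generically absolute family. Every element of $L(A,\R)$ is ordinal definable there from $A$ and a real. So if $L(A,\R)$ had an injective $\omega_1$-sequence of reals, then by minimizing the ordinals it would have one definable from $A$ and a real, against Lemma~\ref{lem:persistent}. In the same way $A$ has an $\infty$-Borel code definable in $L(A,\R)$ from $A$ and a real. Lemma~\ref{lem:dbp}(2) now gives (4).

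The last assertion follows from the equivalence of (1) and (2), since every subfamily of $\UB$ is generically absolute.
\end{proof}

\subsection{Sealing}

For a $V$-generic $g$, write $\UB_g$ and $\R_g$ for the universally Baire sets and the reals of $V[g]$. We use the definitions of \cite{ST}.

\begin{definition}
\emph{Weak Sealing} says that for all generic extensions $V[g]\subseteq V[h]$ there is an elementary embedding $L(\UB_g,\R_g)\to L(\UB_h,\R_h)$ which maps each $B\in\UB_g$ to its canonical extension.

\emph{Sealing} says in addition that, for every $g$, the model $L(\UB_g,\R_g)$ satisfies $\AD^+$ and its sets of reals are exactly the members of $\UB_g$.
\end{definition}

\begin{theorem}\label{thm:sealing}
Assume there are class many Woodin cardinals. Then Weak Sealing implies Sealing.
\end{theorem}

\begin{proof}
The hypotheses hold in every generic extension, so it suffices to treat $N=L(\UB,\R)$. We show that every set of reals in $N$ is universally Baire. Then $N\models\AD^+$, because $L(B,\R)\models\AD^+$ for each of its sets of reals $B$.

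\smallskip
\emph{Step 1: $N$ has no injective $\omega_1$-sequence of reals.}
Let $\delta$ be inaccessible and let $H$ be generic for $\Coll(\omega,{<}\delta)$. Each set in $\UB_H$ is determined by a homogeneity system of $\delta^+$-complete measures. By the L\'evy--Solovay theorem these are generated by measures of $V$, and the countable sequence of the latter lies in some $V[H\res\alpha]$ with $\alpha<\delta$. So each element of $L(\UB_H,\R_H)$ is definable in $V[H]$ from parameters in some $V[H\res\alpha]$. By homogeneity, each well-ordered sequence of reals in this model has countable range. Weak Sealing transfers the conclusion to $N$.

\smallskip
\emph{Step 2: $\UB$ is the family of sets which are $\infty$-Borel in $N$.}
One inclusion is given by Fact~\ref{fact:woodin}(3). Suppose $A$ is $\infty$-Borel in $N$. By Lemma~\ref{lem:dbp}(2), it has the definable Baire property in a family $\{A,C\}\in N$. This family is persistent, by Step 1 and the embeddings of Weak Sealing. So $A\in\UB$ by Thm.~\ref{thm:main}. In particular $\UB$ is definable in $N$.

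\smallskip
\emph{Step 3: if $\delta$ is Woodin and $j:V\to M\subseteq V[G]$ is given by $\mathbb Q_{<\delta}$, then $\UB_G\subseteq j(\UB)$.}
This is familiar from the proof of $\Sigma^2_1$ absoluteness in \cite{SteD}; we recall the argument. The model $M$ is closed under $\omega$-sequences in $V[G]$. Let $B\in\UB_G$ and let $\beta>\delta$ be inaccessible. Then $B$ has a homogeneity system generated by $\beta$-complete measures $\mu_s\in V$, and these belong to a set $Y\in V$ of at most $\delta$ such measures.

There are fewer than $\beta$ towers from $Y$ in $V[G]$. So by $\beta$-completeness there is in $V$ a choice of sets $E_\mu\in\mu$ $(\mu\in Y)$ such that, both in $V$ and in $V[G]$, a tower from $Y$ is well-founded exactly when there is a thread through its sets $E_\mu$. If $x\in B$, the pointwise image under $j$ of such a thread shows that $(j(\mu_{x\res n}):n\in\omega)$ is well-founded in $M$. If $x\notin B$, the tower of $x$ is ill-founded, as witnessed by a sequence of functions from $V$. Their images show that $(j(\mu_{x\res n}):n\in\omega)$ is ill-founded in $M$. So $B$ is $j(\beta)$-homogeneously Suslin in $M$. As $\beta$ was arbitrary, $B\in j(\UB)$.

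\smallskip
\emph{Step 4: conclusion.}
Suppose first that for some $\delta$ and $G$ there is $B\in j(\UB)\setminus\UB_G$. The family $\UB_G$ is closed under complements and continuous preimages. By Wadge's lemma for $j(\UB)$, it is an initial segment of the Wadge hierarchy of $L(B,\R_G)$. That model satisfies $\AD^+$, hence so does its inner model $L(\UB_G,\R_G)$. By Weak Sealing $N\models\AD^+$. So all sets of reals in $N$ are $\infty$-Borel there, and Step 2 finishes the proof.

Otherwise $j(\UB)=\UB_G$ for all $\delta$ and $G$. Suppose $N$ has a set of reals outside $\UB$. Every element of $N$ is ordinal definable in $N$ from a member of $\UB$, since $\UB$ is definable in $N$. By minimizing the ordinals we find $B\in\UB$ and a formula $\psi$ such that
\[
A=\{x:N\models\psi(x,B)\}\notin\UB.
\]
Let $\delta$ be Woodin, and let $T$ be a tree for $B$ which is absolutely complemented for $\Coll(\omega,\delta)$. Let $\phi(x,T)$ be the formula ``$L(\UB,\R)\models\psi(x,p[T])$''. Condition (1) of Fact~\ref{fact:tpl} holds by Weak Sealing. Condition (2) holds because $j(\UB)=\UB_G$ and $p[j(T)]=p[T]$ in $V[G]$. As $\delta$ was arbitrary, $A$ is universally Baire, a contradiction.
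\end{proof}

Two questions remain. We do not know whether, assuming class many Woodin cardinals, every member of a generically absolute family is universally Baire, without the hypothesis of the definable Baire property. And without uniformization we do not know whether projective absoluteness makes the $\boldsymbol\Sigma^1_4$ sets universally Baire. The obstacle is the same in both cases: Thm.~\ref{thm:closure} puts definable objects into the models $M_X$, and says nothing about witnesses which cannot be selected definably.

\begin{thebibliography}{99}

\bibitem{Bau} J.~E. Baumgartner, \emph{Applications of the proper forcing axiom}, in: Handbook of Set-Theoretic Topology, North-Holland, 1984.

\bibitem{BHK} J.~E. Baumgartner, L.~A. Harrington and E.~M. Kleinberg, \emph{Adding a closed unbounded set}, J. Symbolic Logic 41 (1976).

\bibitem{BMR} J.~E. Baumgartner, J.~Malitz and W.~Reinhardt, \emph{Embedding trees in the rationals}, Proc. Nat. Acad. Sci. U.S.A. 67 (1970).

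\bibitem{CS} B.~Claverie and R.~Schindler, \emph{Woodin's axiom $(*)$, bounded forcing axioms, and precipitous ideals on $\omega_1$}, J. Symbolic Logic 77 (2012).

\bibitem{FMW} Q.~Feng, M.~Magidor and W.~H. Woodin, \emph{Universally Baire sets of reals}, in: Set Theory of the Continuum, Springer, 1992, 203--242.

\bibitem{Ham} J.~D. Hamkins, \emph{Extensions with the approximation and cover properties have no new large cardinals}, Fund. Math. 180 (2003).

\bibitem{JS} R.~B. Jensen and R.~M. Solovay, \emph{Some applications of almost disjoint sets}, in: Mathematical Logic and Foundations of Set Theory, North-Holland, 1970.

\bibitem{Kec} A.~S. Kechris, \emph{Measure and category in effective descriptive set theory}, Ann. Math. Logic 5 (1973).

\bibitem{Lar} P.~B. Larson, \emph{The Stationary Tower}, Amer. Math. Soc., 2004.

\bibitem{Lar2} P.~B. Larson, \emph{Extensions of the Axiom of Determinacy}, Amer. Math. Soc., 2023.

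\bibitem{MS} D.~A. Martin and J.~R. Steel, \emph{Iteration trees}, J. Amer. Math. Soc. 7 (1994).

\bibitem{Mos} Y.~N. Moschovakis, \emph{Descriptive Set Theory}, 2nd ed., Amer. Math. Soc., 2009.

\bibitem{MuS} S.~M\"uller and P.~Schlicht, \emph{Uniformization and internal absoluteness}, arXiv:2108.09688.

\bibitem{Nee} I.~Neeman, \emph{Determinacy in $L(\R)$}, in: Handbook of Set Theory, Springer, 2010.

\bibitem{ST} G.~Sargsyan and N.~Trang, \emph{The exact consistency strength of the generic absoluteness for the universally Baire sets}, arXiv:2110.02725.

\bibitem{SteS} J.~R. Steel, \emph{A stationary-tower-free proof of the derived model theorem}, in: Advances in Logic, Contemp. Math. 425, Amer. Math. Soc., 2007.

\bibitem{SteD} J.~R. Steel, \emph{The derived model theorem}, in: Logic Colloquium 2006, Cambridge Univ. Press, 2009.

\bibitem{VV} G.~Venturi and M.~Viale, \emph{Second order arithmetic as the model companion of set theory}, Arch. Math. Logic 62 (2023).

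\bibitem{Via} M.~Viale, \emph{Absolute model companionship, forcibility, and the continuum problem}, arXiv:2109.02285.

\bibitem{VW} M.~Viale and C.~Wei\ss, \emph{On the consistency strength of the proper forcing axiom}, Adv. Math. 228 (2011).

\bibitem{Wil} T.~M. Wilson, \emph{Universally Baire sets and generic absoluteness}, J. Symbolic Logic 82 (2017).

\end{thebibliography}

\end{document}
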